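\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{splittingtheorem}{Theorem~\ref{thm:main}}
\newtheorem*{handlebodytheorem}{Theorem~\ref{thm:handlebody}}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Imb}{\operatorname{Imb}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rel}{\;\mathrm{rel}\;}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathcal{H}}

\begin{document}

\title[The space of Heegaard splittings by finite surgery]
{The space of Heegaard splittings\\ by finite surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a Heegaard surface $\Sigma$ of genus at least $2$ in a closed
orientable $3$-manifold $M$, Johnson and McCullough expressed the homotopy
groups of the space of Heegaard splittings $\HS(M,\Sigma)$ in terms of
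$\Diff(M)$ and the Goeritz group. We give a simpler proof. The Earle--Eells
theorem and the Hatcher--Ivanov theorem are both replaced by one short
argument, which does surgery on finitely many fixed disks and never on a
family. The only deep input is the contractibility of the diffeomorphism
groups of the $2$-ball and the $3$-ball rel boundary, and we show that the
Smale Conjecture cannot be avoided.
\end{abstract}

\maketitle

Let $\Sigma$ be a Heegaard surface in a closed orientable $3$-manifold $M$,
and write $\Diff(M,\Sigma)$ for its setwise stabilizer in $\Diff(M)$. The
coset space $\HS(M,\Sigma)=\Diff(M)/\Diff(M,\Sigma)$ is the \textit{space of
Heegaard splittings} studied by J.~Johnson and D.~McCullough~\cite{JM}. As
in their paper, $\HS_q(M,\Sigma)$ stands for $\pi_q(\HS(M,\Sigma))$, while
$\Mod(M)=\pi_0(\Diff(M))$ and $\Mod(M,\Sigma)=\pi_0(\Diff(M,\Sigma))$. The
kernel of $\Mod(M,\Sigma)\to\Mod(M)$ is the \textit{Goeritz group}
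$G(M,\Sigma)$. Our purpose is to give a simpler proof of their main theorem
\cite[Theorem~1]{JM}.

\begin{maintheorem}[Johnson, McCullough]\label{thm:main}
If $\Sigma$ has genus $2$ or more, then the quotient map induces
isomorphisms $\pi_q(\Diff(M))\cong\HS_q(M,\Sigma)$ for all $q\geq 2$, and
the following sequences are exact:
\begin{gather*}
1\to \pi_1(\Diff(M))\to \HS_1(M,\Sigma)\to G(M,\Sigma)\to 1\ ,\\
1\to G(M,\Sigma)\to \Mod(M,\Sigma)\to \Mod(M)\to \HS_0(M,\Sigma)\to 1\ .
\end{gather*}
\end{maintheorem}
\noindent Here $\HS_0(M,\Sigma)$ is only a pointed set, and exactness at the
end of the second sequence is meant in that sense.

The proof in~\cite{JM} is a deduction from two substantial theorems. One is
the theorem of C.~Earle and J.~Eells~\cite{EE} on $\Diff(\Sigma)$, which
comes from Teichm\"uller theory. The other is the theorem of
A.~Hatcher~\cite{HatcherHaken} and N.~Ivanov~\cite{Ivanov} on Haken
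manifolds, which is applied to the two handlebodies and which in turn uses
the Smale Conjecture. We quote neither theorem. The parts that are needed
both follow from the next statement, which we prove in the two dimensions at
once. An \textit{$n$-dimensional handlebody} is an orientable manifold
obtained by attaching $1$-handles to an $n$-ball. For $n=2$ this is any
compact connected orientable surface with nonempty boundary.

\begin{maintheorem}\label{thm:handlebody}
If $N$ is a handlebody of dimension $2$ or $3$, then
$\pi_k(\Diff(N\rel\partial N))=0$ for all $k\geq 1$.
\end{maintheorem}

Theorem~\ref{thm:handlebody} is known, and only the proof is new. The
simplest earlier proofs that we know of treat the two dimensions by
different methods. For surfaces there is A.~Gramain's
argument~\cite{Gramain} (see also~\cite{HatcherMW}), an induction using
spaces of arcs, with separate constructions according to whether an arc
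joins two boundary circles or one. For $3$-dimensional handlebodies there
are Steps~1 and~2 of Hatcher's simplified
account~\cite{HatcherIncompressible}, which remove circles of intersection
from a whole family of disks. For this the circles must be ordered
continuously in the parameter, ties must be broken by general position in
the parameter space, and the isotopies that remove them must be truncated
and chosen compatibly over a triangulation. S.~Nariman~\cite{Nariman} avoids
such parametrized disjunction in both dimensions, by means of semisimplicial
resolutions of classifying spaces, spectral sequences, and an induction on
the manifold.

None of these devices appears below. Given a family of disk systems, we
cover the parameter sphere by finitely many pieces, and assign to each piece
one fixed disk system, a \textit{barrier}, that the family misses over that
piece. Barriers on adjacent pieces are disjoint. Since barriers cut $N$ into
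balls, they determine the family up to homotopy. We then forget the family
and simplify the barriers, one at a time, by ordinary innermost-disk surgery.

Several ingredients are borrowed. Assigning a parallel copy of a surface to
each member of a cover of the parameter space is Hatcher's
idea~\cite{HatcherIncompressible}. He uses copies of the fixed surface and
moves the family, whereas we use copies of the moving surface and change the
copies. The surgery step is of the kind used to contract arc and disk
complexes~\cite{HatcherArcs,McCullough,Cho}. Replacing parametrized
disjunction by complexes of disjoint submanifolds is the theme
of~\cite{Nariman}, which is the closest earlier work, and of the work of
R.~Boyd, C.~Bregman, and J.~Steinebrunner on sphere systems~\cite{BBS}. The
passage from bounded to closed surfaces is the usual
one~\cite{Gramain,HatcherMW}, and the fibrations in the last step are
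essentially those of~\cite{JM}.

We do use the Smale Conjecture for the $3$-ball, as do all the proofs of the
smooth $3$-dimensional statement mentioned above. Any proof must use it or
reprove it: we will see that Theorem~\ref{thm:main} for a single splitting
already implies $\pi_q(\Diff(B^3\rel\partial B^3))=0$ for all $q\geq 1$.

Section~\ref{sec:background} lists the results that we quote, and
Section~\ref{sec:fibrations} contains two routine lemmas. The main argument
is in Sections~\ref{sec:barriers} and~\ref{sec:handlebodies}, which prove
Theorem~\ref{thm:handlebody}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:splittings}, and the necessity of the Smale Conjecture is
shown in Section~\ref{sec:smale}.

\section{Disk systems, balls, and spaces of imbeddings}
\label{sec:background}

Manifolds are smooth, spaces of maps have the $C^\infty$ topology, and
corners produced by cutting are rounded. Throughout, $n$ is $2$ or $3$. A
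submanifold $P\subset N$ is \textit{neat} if it is transverse to
$\partial N$ and $P\cap\partial N=\partial P$. In an $n$-manifold, a
\textit{disk} is an $(n-1)$-ball, so it is an arc when $n=2$. A \textit{disk
system} is a finite union of disjoint neat disks.

Let $N$ be compact, and let $P$ be a compact submanifold that is either neat
or interior. We write $\Imb(P,N)$ for the space of imbeddings of $P$ of the
same kind that agree with the inclusion on $P\cap\partial N$, and
$\Diff(N\rel P)$ for the group of diffeomorphisms fixing $P$ pointwise.

We quote the following three results. For the smooth form of the first,
see~\cite{Cerf4}.

\begin{theorem}[Schoenflies, Alexander]\label{thm:alexander}
Every smooth $(n-1)$-sphere in $\R^n$ bounds a smooth $n$-ball. Consequently
every disk system in an $n$-ball cuts it into balls, and $3$-dimensional
handlebodies are irreducible.
\end{theorem}

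\begin{theorem}[Smale~\cite{Smale}, Hatcher~\cite{HatcherSmale}]
\label{thm:ball}
Every diffeomorphism of $\partial B^n$ extends over the ball $B^n$, and
$\Diff(B^n\rel\partial B^n)$ is contractible.
\end{theorem}

\begin{theorem}[Palais~\cite{Palais}, Cerf~\cite{Cerf}]\label{thm:palais}
The restriction map $\Diff(N\rel\partial N)\to\Imb(P,N)$ is a fibration over
its image, which is a union of path components.
\end{theorem}

We also use the standard parametrized uniqueness of collars and tubular
neighborhoods~\cite{Cerf}. In particular, if $P$ is a neat two-sided
hypersurface and $N'$ is $N$ cut along $P$, then the elements of
$\Diff(N\rel\partial N\cup P)$ that preserve the sides of $P$ form a group
weakly homotopy equivalent to $\Diff(N'\rel\partial N')$.

\section{Fibration lemmas}
\label{sec:fibrations}

\begin{lemma}\label{lem:cut}
Let $N$ be a handlebody or a finite disjoint union of balls, of dimension
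$n$, and let $D$ be a disk system that cuts $N$ into balls. Then
$\Diff(N\rel\partial N)\to\Imb(D,N)$ is surjective and is a weak homotopy
equivalence. In particular, $e(D)$ cuts $N$ into balls for every
$e\in\Imb(D,N)$.
\end{lemma}

\begin{proof}
Let $e\in\Imb(D,N)$. As $N$ is orientable, $1_{\partial N}\cup e$ extends to
a diffeomorphism $h\colon R\to R'$ between regular neighborhoods of
$\partial N\cup D$ and $\partial N\cup e(D)$. Let $C$ and $C'$ be the
closures of $N-R$ and $N-R'$. By hypothesis $C$ is a union of balls, so
$\partial C'$ is a union of spheres.

We check that $C'$ is also a union of balls. If $n=2$, then $C'$ has no
closed components, and has the same Euler characteristic and number of
boundary circles as $C$, which forces this. If $n=3$, each sphere of
$\partial C'$ bounds a ball in the interior of $N$. Every component of $R'$
reaches $\partial N$, so the interior of this ball misses $R'$, and the ball
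is a component of $C'$.

By Theorem~\ref{thm:ball}, $h$ now extends over $C$, which proves
surjectivity. So our map is a fibration onto $\Imb(D,N)$. Its fiber is
weakly equivalent to a product of copies of $\Diff(B^n\rel\partial B^n)$,
and hence is weakly contractible.
\end{proof}

\begin{lemma}\label{lem:quotient}
The quotient map $\Diff(M)\to\HS(M,\Sigma)$ is a fiber bundle with fiber
$\Diff(M,\Sigma)$.
\end{lemma}

\begin{proof}
It is enough to find a section near the identity coset. Choose a bicollar
$\Sigma\times\R\subset M$ and a compactly supported smooth function $\beta$
on $\R$ with $\beta(0)=1$ and $|\beta'|\leq 1$. The $g\in\Diff(M)$ for which
$g(\Sigma)$ is the graph of a smooth function $u_g\colon\Sigma\to(-1,1)$
form an open union of cosets. The function $u_g$ is continuous in $g$ and
depends only on the coset of $g$. Send this coset to the diffeomorphism
$(x,s)\mapsto(x,s+\beta(s)u_g(x))$, extended by the identity. It carries
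$\Sigma$ to $g(\Sigma)$, as required.
\end{proof}

\section{Barriers}
\label{sec:barriers}

In this section and the next, $N$ is an $n$-dimensional handlebody. In view
of Theorem~\ref{thm:ball} we assume that it has at least one handle. Let $D$
be the union of the cocores of the handles, and put $E=\Imb(D,N)$. Fix a
product neighborhood $D\times\R$ of $D=D\times\{0\}$ that meets $\partial N$
in $\partial D\times\R$.

For $s>0$, a \textit{barrier of height $s$} is the image of an element of
$\Imb(D\times\{s\},N)$. When $n=2$ we also require this imbedding to be
homotopic to the inclusion rel endpoints. By Lemma~\ref{lem:cut}, every
barrier cuts $N$ into balls. Since $N$ is orientable, each disk of a barrier
has an \textit{upper} side, which along its entire boundary is the side of
increasing height, and a \textit{lower} side.

\begin{lemma}\label{lem:avoid}
Let $v_1,\dots,v_p$ be pairwise disjoint barriers, with $p\geq 1$. The
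elements of $E$ whose images miss all the $v_i$ form a nonempty, weakly
contractible subspace.
\end{lemma}

\begin{proof}
Say $v_1$ has the least height, $s$. The other barriers miss
$v_1\cup(\partial D\times[0,s])$. Keeping $\partial D$ fixed, push this
union slightly off $\partial N$ and to the lower side of $v_1$. The result
is $e(D)$ for some $e$ in the subspace.

Let $Q$ be $N$ cut along all the $v_i$. Since $v_1$ cuts $N$ into balls,
Theorem~\ref{thm:alexander} shows that $Q$ is a union of balls, and that
$e(D)$ cuts $Q$ into balls. The subspace in question is homeomorphic to
$\Imb(e(D),Q)$. By Lemma~\ref{lem:cut} it is weakly equivalent to
$\Diff(Q\rel\partial Q)$, which is contractible by Theorem~\ref{thm:ball}.
\end{proof}

For a barrier $v$ transverse to $D$, let $c(v)$ be the number of components
of $v\cap D$. These are interior points of $D$ when $n=2$, and interior
circles when $n=3$. The barriers in the next lemma may meet one another in
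any way.

\begin{lemma}\label{lem:surgery}
Let $v_1,\dots,v_p$ be barriers transverse to $D$, not all disjoint from
$D$. Then there are an index $i$ and a barrier $v'$ transverse to $D$ such
that
\begin{enumerate}
\item[(i)] $c(v')<c(v_i)$, and
\item[(ii)] $v'$ misses $v_i$, and misses every $v_j$ that $v_i$ misses.
\end{enumerate}
\end{lemma}

\begin{proof}
Each lift of a neat disk to the universal cover $\widetilde N$ separates
$\widetilde N$. Call a disk $\Delta\subset D$ a \textit{patch} for $v_j$ if
some lift of $\Delta$ has its boundary in a single lift of a disk of $v_j$.
When $n=3$, a patch is simply a disk in $D$ bounded by a circle of
$v_j\cap D$. There are only finitely many patches.

There is at least one patch. For $n=3$ this is clear. For $n=2$, take lifts
$\widetilde a$ of an arc of $D$ and $\widetilde b$ of an arc of some $v_j$
that meet. By the homotopy condition on barriers, $\widetilde b$ has the
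same endpoints as a lifted arc of some $D\times\{s\}$ with $s>0$. So its
endpoints lie on the same side of $\widetilde a$, and it crosses
$\widetilde a$ at least twice. Two of the crossings give a patch.

Among all patches for all the barriers, choose one, $\Delta$, that is
minimal under inclusion. Say it is a patch for $v_i$. Let $w$ be either
$v_i$ or some $v_j$ disjoint from $v_i$. We claim that $w$ misses the
interior of $\Delta$. For $n=3$, a circle of $w\cap D$ meeting the interior
of $\Delta$ would be disjoint from $\partial\Delta$, so it would bound a
smaller patch. For $n=2$, lift $\Delta$ to an arc $\widetilde\Delta$ with
both endpoints on a lifted arc $\widetilde b$ of $v_i$. If the interior of
$\widetilde\Delta$ met $\widetilde b$, there would be a smaller patch. Any
other lifted arc of $w$ is disjoint from $\widetilde b$, so it has both
endpoints of $\widetilde\Delta$ on one side. If it met $\widetilde\Delta$,
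it would do so at least twice, again giving a smaller patch. This proves the
claim.

Let $\Delta'\subset v_i$ be the disk with $\partial\Delta'=\partial\Delta$.
Since lifted disks separate $\widetilde N$, the claim shows that $\Delta$ is
attached to $v_i$ from one side only. Take a thin regular neighborhood of
$v_i\cup\Delta$, in standard position with respect to $D$. As $N$ is
orientable, its frontier on that side of $v_i$ consists of a sphere parallel
to $\Delta\cup\Delta'$ and a disk system $v'$ parallel to
$(v_i-\Delta')\cup\Delta$.

We may take $\partial v'=\partial D\times\{s'\}$, with $s'$ close to the
height of $v_i$. When $n=2$, the arcs $\Delta$ and $\Delta'$ are homotopic
rel endpoints, because they have lifts with the same endpoints. So $v'$ is a
barrier. It meets $D$ transversely, in one component for each component of
$(v_i-\Delta')\cap D$. Since $\partial\Delta$ has been lost, (i) holds. By
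construction $v'$ misses $v_i$. If $v_j$ misses $v_i$, then by the claim it
misses $v_i\cup\Delta$, and hence misses $v'$ when the neighborhood is thin
enough. This proves~(ii).
\end{proof}

\section{Handlebodies of dimension $2$ and $3$}
\label{sec:handlebodies}

\begin{handlebodytheorem}
If $N$ is a handlebody of dimension $2$ or $3$, then
$\pi_k(\Diff(N\rel\partial N))=0$ for all $k\geq 1$.
\end{handlebodytheorem}

\begin{proof}
Let $X$ be the boundary of the cube $[0,1]^{k+1}$, and let $t\mapsto g_t$ be
a map from $X$ to the identity component of $\Diff(N\rel\partial N)$. By
Lemma~\ref{lem:cut}, it suffices to show that the map $f\colon X\to E$ given
by $f(t)=g_t|_D$ is null-homotopic.

By compactness there is an $\eta>0$ such that
\begin{equation}\label{eq:eta}
g_t(D\times\{a\})\cap g_{t'}(D\times\{b\})=\emptyset
\end{equation}
whenever $|t-t'|<\eta$ and $a,b$ are distinct elements of
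$\{0,1,\dots,2^{k+1}\}$. Divide $[0,1]^{k+1}$ into a grid of cubes of
diameter less than $\eta/2$, and give $X$ the resulting cell structure.

A \textit{screen} is a finite list of pairs $(A_i,v_i)$ such that
\begin{enumerate}
\item the $A_i$ are subcomplexes that cover $X$, with repetitions allowed,
\item the $v_i$ are barriers transverse to $D$, and
\item $v_i\cap v_j=\emptyset$ whenever $i\neq j$ and
$A_i\cap A_j\neq\emptyset$.
\end{enumerate}
A map $\phi\colon X\to E$ \textit{avoids} the screen if $\phi(t)(D)$ misses
$v_i$ for every $i$ and every $t\in A_i$.
\smallskip

\noindent\textsl{Step 1: Every screen is avoided by some map, and any two
maps avoiding it are homotopic.}
\smallskip

For a closed cell $\tau$ of $X$, let $E_\tau$ consist of the elements of $E$
whose images miss every $v_i$ with $\tau\subset A_i$. There is at least one
such $v_i$, and they are pairwise disjoint, so $E_\tau$ is nonempty and
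weakly contractible by Lemma~\ref{lem:avoid}. If $\tau'$ is a face of
$\tau$, then $E_{\tau'}\subset E_\tau$. A map $\phi$ avoids the screen
exactly when $\phi(\tau)\subset E_\tau$ for all $\tau$. Such a map, and a
homotopy between two such maps, can therefore be built by induction on
skeleta.
\smallskip

\noindent\textsl{Step 2: The map $f$ avoids some screen.}
\smallskip

Color the grid cubes with the colors $1,\dots,2^{k+1}$, according to the
parities of their $k+1$ positions in the grid. Distinct cubes that meet get
different colors. Let the $A_i$ be the nonempty intersections of these cubes
with $X$. Choose $t_i\in A_i$ and put $v_i=g_{t_i}(D\times\{a_i\})$, where
$a_i$ is the color of the cube. This is a barrier, since $g_{t_i}$ is
isotopic to the identity rel $\partial N$. By~\eqref{eq:eta}, condition~(3)
holds, and $f(t)(D)$ misses $v_i$ for $t\in A_i$. These properties persist
under a small perturbation of the interiors of the $v_i$, by which we make
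them transverse to~$D$.
\smallskip

\noindent\textsl{Step 3: The map $f$ is null-homotopic.}
\smallskip

Among the screens avoided by some map homotopic to $f$, choose one for which
$\sum c(v_i)$ is least. Suppose that this sum is positive, and take $i$ and
$v'$ from Lemma~\ref{lem:surgery}. By part~(ii) of that lemma, adding the
pair $(A_i,v')$ to the list gives another screen. By Step~1, some map $\phi$
avoids the enlarged screen. It then avoids the original one, so by Step~1
again it is homotopic to $f$. But $\phi$ also avoids the screen obtained by
deleting $(A_i,v_i)$ from the enlarged list, and this screen has a smaller
sum, a contradiction.

So every $v_i$ misses $D$. The constant map at the inclusion $D\to N$ then
avoids the screen, and by Step~1 it is homotopic to~$f$.
\end{proof}

We remark that for $n=3$ the proof applies to $k=0$ as well, since barriers
are then subject to no homotopy condition. Thus $\Diff(N\rel\partial N)$ is
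also connected in that case.

\section{Heegaard surfaces of genus $2$ or more}
\label{sec:splittings}

We first pass from bounded surfaces to the closed surface $\Sigma$.

\begin{lemma}\label{lem:closed}
If $\Sigma$ has genus $2$ or more, then $\pi_q(\Diff(\Sigma))=0$ for all
$q\geq 1$.
\end{lemma}

\begin{proof}
Let $B\subset\Sigma$ be a $2$-ball, let $F$ be the closure of $\Sigma-B$,
and consider the fibration
\[ \Diff(\Sigma\rel B)\to\Diff(\Sigma)\to\Imb(B,\Sigma)\ .\]
The fiber is weakly equivalent to $\Diff(F\rel\partial F)$, to which
Theorem~\ref{thm:handlebody} applies. By taking the derivative at the center
of $B$, the component of the inclusion in $\Imb(B,\Sigma)$ is weakly
equivalent to the unit tangent bundle $U\Sigma$, which is aspherical. So
$\pi_q(\Diff(\Sigma))=0$ for $q\geq 2$, and $\pi_1(\Diff(\Sigma))$ injects
into $\pi_1(U\Sigma)$.

Let $\gamma$ lie in the image. Its projection to $\pi_1(\Sigma)$ is the
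trace of a loop of diffeomorphisms, so it is central and hence trivial.
Thus $\gamma$ is represented by $r$ full rotations of $B$, for some integer
$r$. The connecting map sends $\gamma$ to the $r$th power of a Dehn twist
about $\partial F$, which by exactness is trivial in
$\pi_0(\Diff(F\rel\partial F))$. With a basepoint on $\partial F$, this
power acts on $\pi_1(F)$ as conjugation by $[\partial F]^{\pm r}$. Since
$\pi_1(F)$ is a nonabelian free group and $[\partial F]\neq 1$, we have
$r=0$.
\end{proof}

\begin{splittingtheorem}
If $\Sigma$ has genus $2$ or more, then the quotient map induces
isomorphisms $\pi_q(\Diff(M))\cong\HS_q(M,\Sigma)$ for all $q\geq 2$, and
the following sequences are exact:
\begin{gather*}
1\to \pi_1(\Diff(M))\to \HS_1(M,\Sigma)\to G(M,\Sigma)\to 1\ ,\\
1\to G(M,\Sigma)\to \Mod(M,\Sigma)\to \Mod(M)\to \HS_0(M,\Sigma)\to 1\ .
\end{gather*}
\end{splittingtheorem}

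\begin{proof}
Let $V$ and $W$ be the handlebodies bounded by $\Sigma$. Restricting the
fibration $\Diff(M)\to\Imb(\Sigma,M)$ to the imbeddings with image $\Sigma$
gives a fibration
\[ \Diff(M\rel\Sigma)\to\Diff(M,\Sigma)\to\Diff(\Sigma)\ .\]
The identity component of the fiber preserves the sides of $\Sigma$. So by
Lemma~\ref{lem:closed}, for $q\geq 1$ we have
\begin{equation}\label{eq:product}
\pi_q(\Diff(M,\Sigma))\cong
\pi_q(\Diff(V\rel\partial V))\times\pi_q(\Diff(W\rel\partial W))\ ,
\end{equation}
and this is trivial by Theorem~\ref{thm:handlebody}. The homotopy sequence
of the bundle in Lemma~\ref{lem:quotient} therefore gives the isomorphisms
for $q\geq 2$, and ends with
\begin{gather*}
1\to\pi_1(\Diff(M))\to\HS_1(M,\Sigma)\to\Mod(M,\Sigma)\\
\to\Mod(M)\to\HS_0(M,\Sigma)\to 1\ .
\end{gather*}
As the fiber is a subgroup, the connecting map is a homomorphism (with the
appropriate convention for multiplying loops). Its image is the kernel
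$G(M,\Sigma)$ of $\Mod(M,\Sigma)\to\Mod(M)$. Breaking the sequence at this
group gives the two sequences of the theorem.
\end{proof}

\section{The role of the Smale Conjecture}
\label{sec:smale}

The Smale Conjecture is the contractibility of
$\Diff(B^3\rel\partial B^3)$. The connectedness of this group is an earlier
theorem of J.~Cerf~\cite{Cerf4}, and all the rest of the conjecture is
contained in Theorem~\ref{thm:main}.

\begin{proposition}
The conclusion of Theorem~\ref{thm:main}, for any one splitting $(M,\Sigma)$
of genus $2$ or more, implies that $\pi_q(\Diff(B^3\rel\partial B^3))=0$ for
all $q\geq 1$.
\end{proposition}

\begin{proof}
The conclusion says in particular that $\pi_q(\Diff(M))\to\HS_q(M,\Sigma)$
is injective for $q\geq 1$ and surjective for $q\geq 2$. By the homotopy
sequence, $\pi_q(\Diff(M,\Sigma))=0$ for $q\geq 1$. The proof
of~\eqref{eq:product} used Theorem~\ref{thm:ball} only for $n=2$, so we
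obtain $\pi_q(\Diff(V\rel\partial V))=0$ for $q\geq 1$.

Imbed $V$ in $\R^3$, and choose concentric round balls $B\subset V\subset
B'$. Up to weak equivalence we may work with diffeomorphisms that are the
identity near the boundary. Extension by the identity then gives maps
\[ \Diff(B\rel\partial B)\to\Diff(V\rel\partial V)\to
\Diff(B'\rel\partial B')\ ,\]
and conjugating by dilations shows that their composition is a weak
equivalence. So $\pi_q(\Diff(B\rel\partial B))$ injects into the trivial
group $\pi_q(\Diff(V\rel\partial V))$.
\end{proof}

\end{document}
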